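\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{property}{Property}

\title[Convergence to a single state of rest]{Convergence to a single state of rest: damped Euler flows with vacuum in a non-convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the compressible Euler equations with friction in a confining potential, we prove that every finite energy weak solution converges to a single equilibrium. The dimension is arbitrary, vacuum is allowed, and there may be a continuum of equilibria with the same mass and energy. The potential need only have a dense set of regular values, which covers smooth potentials and Lipschitz semialgebraic ones. The proof rests on an inequality of \L ojasiewicz type localised on dry slopes. We also construct a Lipschitz potential for which a bounded weak solution oscillates between two equilibria for all time.
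\end{abstract}

\maketitle

\section{Introduction}

A dissipative system whose equilibria are not isolated may slow down for ever without settling anywhere. For gradient flows and damped mechanical systems this behaviour is usually excluded by a \L ojasiewicz inequality, which bounds the excess energy by the dissipation and thereby makes the velocity integrable, see \cite{Loj,Simon,HJ}. Such an inequality forces the energy to be locally constant on the set of equilibria.

A fluid in a landscape with several wells is a basic example where this fails. Consider
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=-\rho\nabla V+\rho g,
\qquad g=-\kappa|u|^{k-2}u+Ju,
\end{aligned}\right.
\end{equation}
where $\gamma>1$, $\kappa>0$, $k\ge2$, and $J=J(x)$ is a bounded skew-symmetric matrix. For $k=2$, $J=0$ these are the damped isentropic Euler equations. For $\gamma=2$ they are the shallow water equations over the topography $V$, with drag and Coriolis force. An equilibrium is a collection of lakes separated by vacuum, and the levels of the lakes can be varied independently. With three wells one already finds curves of equilibria having the same mass and the same energy, see \cite{Erban}. Does every solution nevertheless select one of them?

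This question goes back to the work of Feireisl and Petzeltov\'a on viscous flows \cite{FP}. They prove convergence under a connectedness assumption on the level sets of the potential, which makes the equilibrium unique; see also \cite{Erban,NS}, and \cite{CWZ} for viscous models with damping and nonlocal forces. For the damped Euler equations with vacuum, the convergence results known to us also concern situations where the mass identifies the limit in advance. Examples are one-dimensional entropy solutions \cite{HMP,PZ} and perturbations of the Barenblatt profile \cite{LZ}. The inviscid problem has difficulties of its own. Nothing controls $\nabla u$, the continuity equation cannot in general be renormalised, and in dimension $d\ge2$ weak solutions are far from unique \cite{DLS}.

We answer the question for \eqref{euler}. If the regular values of $V$ are dense, every finite energy weak solution converges to one equilibrium (Theorem~\ref{t:conv}). We assume no smallness, no pointwise bound and no local entropy inequality. The assumption on $V$ cannot be omitted in this class of solutions (Theorem~\ref{t:rough}).

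The main step is Theorem~\ref{t:dry}. Although the total energy is not controlled by the dissipation, the mass and the energy lying on a nearly dry slope are. Carrying fluid across such a slope therefore has a definite cost per unit mass, and only finitely much fluid can ever cross it. To rule out small dense droplets we combine Serre's compensated integrability \cite{Serre} with a De Giorgi iteration.

Section~\ref{s:main} contains the inequality, the convergence theorem and their proofs. Section~\ref{s:appl} treats smooth and semialgebraic potentials, and then the counterexample. The classical tools we use are collected in Section~\ref{s:app}.

\section{An inequality on dry slopes and convergence to equilibrium}\label{s:main}

\subsection{Main results}
Let $\Omega$ be an open subset of $\R^d$ or of a flat $d$-dimensional torus, $d\ge1$, whose boundary is of class $C^2$ or empty. Let $V:\Om\to[0,+\infty)$ be locally Lipschitz with compact sublevel sets. Level sets and their connected components are taken in $\Om$. A vector field is called \emph{tangent} if its normal component vanishes on $\partial\Omega$. Set
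\[
E[\rho]=\int_\Omega\Big(\frac{\rho^\gamma}{\gamma-1}+\rho V\Big),\qquad
H(t)=E[\rho(t)]+\frac12\int_\Omega\rho|u|^2(t),\qquad
T=\rho u\otimes u+\rho^\gamma I_d .
\]

\begin{definition}
A \emph{finite energy solution} is a measurable pair $(\rho,u)$ with the following properties. The density $\rho\geq0$ is weakly continuous from $[0,+\infty)$ to $L^\gamma(\Omega)$ and has constant finite mass $M$. For some constant $H_0$ and almost every $t$,
\begin{equation}\label{energy}
H(t)+\kappa\int_0^t\!\!\int_\Omega\rho|u|^k\le H_0 .
\end{equation}
For all Lipschitz functions $\psi$ and all tangent Lipschitz fields $\Phi$ with compact support in $(0,+\infty)\times\Om$,
\begin{gather}
\iint\big(\rho\,\partial_t\psi+\rho u\cdot\nabla\psi\big)=0,\label{mass}\\
\cR(\Phi):=\iint\big(\rho u\cdot\partial_t\Phi+T:\nabla\Phi+\rho(g-\nabla V)\cdot\Phi\big)=0.\label{mom}
\end{gather}
An \emph{equilibrium} is a nonnegative $\bar\rho\in L^\gamma(\Omega)$ with $\nabla\bar\rho^\gamma=-\bar\rho\nabla V$ in the sense of distributions.
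\end{definition}

\noindent{\bf Two properties of the potential.} The first concerns a number $c\in\R$.

\begin{property}[Regular value]
There exist $\eta>0$ and a compactly supported tangent Lipschitz field $\xi$ on $\Om$ such that
\begin{equation}\label{reg}
\xi\cdot\nabla V\ge1\quad\text{a.e. on }\{|V-c|<2\eta\}.
\end{equation}
\end{property}

\begin{property}[Sard property]\label{sard}
The regular values of $V$ are dense in $\R$.
\end{property}

Given $c,\eta$ as in \eqref{reg} and a connected component $U$ of $\{V<c+\eta\}$, define for $t>1$ and $0<r\le1$
\[
\Sigma_r=U\cap\{|V-c|<r\eta\},\qquad Q_r(t)=(t-r,t+r)\times\Sigma_r .
\]

\begin{theorem}[Inequality on a dry slope]\label{t:dry}
Let $c,\eta,U$ be as above. There exist $\eps_0,C>0$ such that, for every finite energy solution and every $t>1$,
\begin{equation}\label{dry}
\iint_{Q_1(t)}(\rho+\rho^\gamma)\le\eps_0
\quad\Longrightarrow\quad
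\iint_{Q_{1/4}(t)}\big(\rho+\rho^\gamma+\rho|u|^2\big)\le C\iint_{Q_1(t)}\rho|u|^k .
\end{equation}
\end{theorem}

\begin{remark}
(a) For $k=2$, \eqref{dry} has the form of a \L ojasiewicz gradient inequality with exponent $1/2$: an energy is bounded by a multiple of the dissipation. It involves only the slope $\Sigma_1$, so it is compatible with a continuum of critical values of $E$.\\
(b) The smallness assumption is necessary, as a lake covering $\Sigma_1$ shows.
\end{remark}

\begin{theorem}[Convergence to a single equilibrium]\label{t:conv}
Assume that $V$ has the Sard property, and let $(\rho,u)$ be a finite energy solution. There exists an equilibrium $\rho_\infty$ of mass $M$ such that, as $t\to+\infty$:
\begin{itemize}
\item[(i)] $\rho(t)\rightharpoonup\rho_\infty$ weakly in $L^\gamma(\Omega)$, and for every compact $K\subset\Om$
\[
\int_t^{t+1}\Big(\int_K|\rho-\rho_\infty|^\gamma+\int_\Omega\rho|u|^2\Big)\longrightarrow0 .
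\]
\item[(ii)] If $\Omega$ is bounded and $H$ has a non-increasing representative, then this representative tends to $E[\rho_\infty]$, and $\rho(t)\to\rho_\infty$ strongly in $L^\gamma(\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) The wells of $V$ may be degenerate or infinitely many. The lakes of $\rho_\infty$ may touch one another, touch the wall, or be filled to the brim.\\
(b) The theorem applies to any solution, however it was obtained. We do not address existence, and we do not obtain a rate.\\
(c) The drag in \eqref{euler} is proportional to the density. The friction laws of Ch\'ezy and Manning are not of this form and are not covered.
\end{remark}

\subsection{Proofs of the main results}
Put $q=\gamma+1/d$. Distinguishing the cases $|u|\le\eps$ and $|u|>\eps$, we see that
\begin{equation}\label{young}
\rho\big(|u|+|u|^2+|g|\big)\le C\big(\eps\rho+\eps^{-k}\rho|u|^k\big)\qquad\text{for all }\eps\in(0,1].
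\end{equation}
Following \cite{Serre}, we introduce the positive semidefinite space-time tensor
\[
A=\begin{pmatrix}\rho&\rho u^{\mathsf T}\\ \rho u&T\end{pmatrix},\qquad(\det A)^{1/d}=\rho^q .
\]
Inside $(0,+\infty)\times\Omega$ it satisfies $\Dv A=(0,\rho(g-\nabla V))$, where $\Dv$ is the row-wise divergence in $(t,x)$.

\begin{lemma}[Gain of integrability up to the wall]\label{l:gain}
Let $K\subset\Om$ be compact. There is $C_K$ such that, for every finite energy solution and every Lipschitz $\chi\ge0$ with compact support in $(0,+\infty)\times K$,
\begin{equation}\label{gain}
\Big(\iint\chi^{1+1/d}\rho^q\Big)^{\frac d{d+1}}\le C_K\iint\big(\chi+|\nabla_{t,x}\chi|\big)\big(\rho+\rho^\gamma+\rho|u|^k\big).
\end{equation}
\end{lemma}

\begin{proof}
Denote by $Y$ the integral on the right, and by $\delta(x)$ the distance to $\partial\Omega$. Fix a Lipschitz field $\nu$ with $|\nu|\le1$ that equals $\nabla\delta$ at the points of $K$ close to $\partial\Omega$. Let $\psi\ge0$ be Lipschitz with compact support in $(0,+\infty)\times K$. The fields $\psi\nu$ and $\psi(1-\delta/\eps)_+\nu$ agree on the boundary. Hence, by \eqref{mom}, as $\eps\to0$,
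\[
\cR(\psi\nu)=\cR\big(\psi(1-\delta/\eps)_+\nu\big)=-\frac1\eps\iint_{\{\delta<\eps\}}\psi\,\nu\cdot T\nu+o(1).
\]
Since $T\ge0$, it follows that $\cR(\psi\nu)\le0$.

Now let $\Psi=(\psi_0,\Phi)$ be a smooth $\R^{1+d}$-valued field with $|\Psi|\le1$. The field $\Phi-(\Phi\cdot\nu)\nu$ is tangent. Taking $\psi=\chi(1\pm\Phi\cdot\nu)$ above and using \eqref{young} with $\eps=1$, we get
\[
|\cR(\chi\Phi)|=|\cR(\chi(\Phi\cdot\nu)\nu)|\le-\cR(\chi\nu)\le CY .
\]
By \eqref{mass} applied to $\chi\psi_0$,
\[
\iint\chi A:\nabla_{t,x}\Psi=\cR(\chi\Phi)-\iint\chi\rho(g-\nabla V)\cdot\Phi-\iint\Psi\cdot A\nabla_{t,x}\chi ,
\]
and this is at most $CY$ in absolute value. The divergence of $\chi A$, extended by zero, is thus a measure of mass at most $CY$. Lemma~\ref{l:serre} of the appendix gives \eqref{gain}. On a torus we first lift $\chi A$ to $\R^{1+d}$ and multiply it by a fixed cut-off equal to $1$ on a fundamental domain.
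\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:dry}.}
Write $Q_r=Q_r(t)$ and
\[
\D=\iint_{Q_1}\rho|u|^k,\qquad b(r)=\D+\iint_{Q_r}(\rho+\rho^\gamma).
\]
By \eqref{young} it is enough to prove $b(1/4)\le C\D$. This is clear if $\D\ge\eps_0$, so we may assume $b(1)\le2\eps_0$.

Let $0<r<R\le1$, $\delta=R-r$ and $r'=(r+R)/2$. On the boundary of $U$ relative to $\Om$ we have $V=c+\eta$. We can therefore use Lipschitz cut-offs of the form
\[
\chi(s,x)=\mathbf 1_U(x)\,\vartheta\big(\max\{|s-t|,|V(x)-c|/\eta\}\big).
\]

\smallskip
\noindent$\bullet$ \emph{The pressure is superlinearly small.}
Take $\chi=1$ on $Q_{r'}$ and $\chi=0$ outside $Q_R$, with $|\nabla_{t,x}\chi|\le C/\delta$. Lemma~\ref{l:gain} gives $\iint_{Q_{r'}}\rho^q\le C(b(R)/\delta)^{1+1/d}$. Set $\theta=(\gamma-1)/(q-1)\in(0,1)$ and $\sigma=\theta/d$. By H\"older's inequality,
\begin{equation}\label{press}
\iint_{Q_{r'}}\rho^\gamma\le\Big(\iint_{Q_{r'}}\rho\Big)^{1-\theta}\Big(\iint_{Q_{r'}}\rho^q\Big)^{\theta}\le C\delta^{-2}b(R)^{1+\sigma}.
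\end{equation}

\smallskip
\noindent$\bullet$ \emph{The weight of the fluid must be balanced.}
Now take $\chi=1$ on $Q_r$ and $\chi=0$ outside $Q_{r'}$. Test \eqref{mom} with $\chi\xi$. By \eqref{reg},
\[
\iint_{Q_r}\rho\le\iint\chi\rho\,\xi\cdot\nabla V\le\frac C\delta\iint_{Q_{r'}}\Big(\rho^\gamma+\rho\big(|u|+|u|^2+|g|\big)\Big).
\]
We apply \eqref{press}, and \eqref{young} with $\eps$ a small fixed multiple of $\delta$. Since $k+1\ge3$, this yields
\[
b(r)\le\tfrac12b(R)+C(R-r)^{-k-1}\big(b(R)^{1+\sigma}+\D\big).
\]
As $b$ is non-decreasing, Lemma~\ref{l:iter}(a) on $[r,R]$ removes the first term:
\begin{equation}\label{dg}
b(r)\le C(R-r)^{-k-1}\big(b(R)^{1+\sigma}+\D\big),\qquad0<r<R\le1 .
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Iteration.}
Let $r_i=\frac12+2^{-i-1}$ for $i\ge0$. If $b(r_i)^{1+\sigma}\le\D$ for some $i$, then $b(1/2)^{1+\sigma}\le\D$. Otherwise \eqref{dg} gives $b(r_{i+1})\le C^{i+1}b(r_i)^{1+\sigma}$ for all $i$. For $\eps_0$ small, Lemma~\ref{l:iter}(b) then gives $b(1/2)=0$. So $b(1/2)^{1+\sigma}\le\D$ in both cases. Applying \eqref{dg} with $r=1/4$ and $R=1/2$, we obtain $b(1/4)\le C\D$.\hfill$\Box$

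\medskip
We turn to the asymptotic behaviour. The next lemma does not use the Sard property. Its central point is the upper semicontinuity of $\int(\det A)^{1/d}$, in the spirit of \cite{DST}. We give a direct proof because our tensors are only equi-integrable.

\begin{lemma}[Limit points]\label{l:limit}
Let $(\rho,u)$ be a finite energy solution and $t_n\to+\infty$. There are a subsequence and an equilibrium $\bar\rho$ of mass $M$ such that $\rho(t_n)\rightharpoonup\bar\rho$ in $L^\gamma(\Omega)$ and $\rho(t_n+\cdot)\to\bar\rho$ in $L^\gamma_{\rm loc}(\R\times\Om)$.
\end{lemma}

\begin{proof}
An index $n$ denotes translation by $t_n$. By \eqref{energy} and \eqref{young},
\begin{equation}\label{kin}
\rho_n\big(|u_n|+|u_n|^2+|g_n|\big)\to0\quad\text{in }L^1((-\tau,\tau)\times\Omega)\text{ for every }\tau .
\end{equation}
By Lemma~\ref{l:gain}, $\rho_n$ is bounded in $L^q_{\rm loc}(\R\times\Om)$. Pass to a subsequence generating a Young measure $(\nu_z)$, $z=(t,x)$. Let $\bar\rho$, $\bar p$, $\Delta$ be its moments of order $1$, $\gamma$, $q$. Then $A_n\rightharpoonup\bar A=\diag(\bar\rho,\bar pI_d)$ weakly in $L^1_{\rm loc}$.

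Let $\psi(x)$ be Lipschitz with compact support. By \eqref{mass} and \eqref{kin}, the variation of $t\mapsto\int\psi\rho_n(t)$ on bounded intervals tends to $0$. Thus $\bar\rho$ does not depend on $t$, and $\rho(t_n)\rightharpoonup\bar\rho$. Its mass is $M$, because $\int\rho V$ is bounded and $V$ has compact sublevel sets.

We show that $\nu_z$ is a Dirac mass. Let $\chi\ge0$ be smooth and supported in a small ball inside $\R\times\Omega$. Lemma~\ref{l:serre} provides convex $1$-Lipschitz functions $\varphi_n$ such that, with space-time gradients,
\[
c_d\Big(\iint\chi^{1+1/d}\rho_n^q\Big)^{\frac d{d+1}}\le-\iint\nabla\varphi_n\cdot A_n\nabla\chi+\iint\chi\rho_n|g_n-\nabla V| .
\]
By convexity, a subsequence of $\nabla\varphi_n$ converges almost everywhere. By Egorov's theorem and the equi-integrability of $A_n$, we may pass to the limit in the product. Hence
\begin{equation}\label{limserre}
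c_d\Big(\iint\chi^{1+1/d}\Delta\Big)^{\frac d{d+1}}\le\iint|\bar A\nabla\chi|+C\iint\chi\bar\rho .
\end{equation}
Let $z$ be a Lebesgue point of $\bar\rho,\bar p,\Delta$. Take $\chi=\chi_0((\cdot-z)/r)$ in \eqref{limserre}, divide by $r^d$, and let $r\to0$. The last term disappears. Then let $\chi_0$ tend, through radial non-increasing functions, to the indicator of the unit ball. In view of the value of $c_d$, we obtain $\Delta^{d/(d+1)}\le\max(\bar\rho,\bar p)$ at $z$.

For $a>0$ and $\Lambda=\diag(a,I_d)$, the same argument applies to the tensors $\Lambda A_n(t/a,x)\Lambda$. Their divergence is $(\Dv A_n)(t/a,x)$, and their determinant carries a factor $a^2$. Therefore
\[
\big(a^{2/d}\Delta(z)\big)^{\frac d{d+1}}\le\max\big(a^2\bar\rho(z),\bar p(z)\big)\qquad\text{for all }a>0 .
\]
If $\bar\rho(z)=0$, then $\nu_z=\delta_0$. Otherwise choose $a^2=\bar p(z)/\bar\rho(z)$, which gives $\Delta\le\bar\rho^{1/d}\bar p$ at $z$. On the other hand, Jensen's inequality gives $\bar\rho\le\Delta^{1/q}$ and $\bar p\le\Delta^{\gamma/q}$, strictly unless $\nu_z$ is a Dirac mass. So $\nu_z$ is a Dirac mass.

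Thus $\rho_n\to\bar\rho$ locally in measure, and in $L^\gamma_{\rm loc}(\R\times\Om)$ because $q>\gamma$. Passing to the limit in \eqref{mom} with the help of \eqref{kin}, we find that $\bar\rho$ is an equilibrium.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:conv}.}
We use the description of equilibria given in Section~\ref{s:lakes}, and the notation $\rho^{[\ell]}$ introduced there.

\smallskip
\noindent$\bullet$ \emph{Proof of (i).}
By Lemma~\ref{l:limit} and \eqref{kin}, it suffices to show that $\rho(t)$ has only one weak limit point. Suppose that $\bar\rho_1\ne\bar\rho_2$ are two of them. At some $x_0\in\Omega$ their levels differ, say $V(x_0)\le\ell_1<\ell_2$. Choose a regular value $c\in(\ell_1,\ell_2)$. Decrease $\eta$ so that \eqref{reg} holds with
\[
\ell_1<\alpha:=c-2\eta,\qquad\beta:=c+\eta<\ell_2 .
\]
Let $U$ be the component of $\{V<\beta\}$ containing $x_0$.

\begin{claim}\label{c:one}
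Let $\bar\rho$ be an equilibrium with level $\ell$ at $x_0$. If $\ell>\alpha$, then $\bar\rho=\rho^{[\ell]}$ on $U$. If $\ell\le\alpha$, then $\bar\rho\le\rho^{[\alpha]}$ on $U$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{c:one}.}
We first show that $U_s=U\cap\{V<s\}$ is connected for every $s>\alpha$. The flow $X_\tau$ of $-\xi$ consists of bi-Lipschitz homeomorphisms of $\Om$. By Fubini's theorem and \eqref{reg}, along almost every orbit $V$ decreases at rate at least $1$ while it lies in $(\alpha,\beta)$. By continuity,
\[
V(X_\tau x)\le\max\{\alpha,V(x)-\tau\}\qquad\text{for all }x\in U,\ \tau\ge0 .
\]
So the flow joins each point of $U_s$, inside $U_s$, to the connected set $X_{\beta-\alpha}(U)\subset U_s$. Hence $U_s$ is connected.

A lake of level $s>\alpha$ that meets $U$ meets $U_s$. It therefore contains $U_s$, and in particular $x_0$, so that $s=\ell$. If $\ell\le\alpha$ there is no such lake, which gives the second assertion. If $\ell>\alpha$, then $\ell>V(x_0)$, so $x_0$ lies in a lake of level $\ell$, and this lake contains $U_\ell$. Any other lake meeting $U$ would have level at most $\alpha$ and would meet $U_\ell$. This is impossible because distinct lakes are disjoint.\hfill$\Box$

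\smallskip
Let $\zeta=\mathbf 1_U\,\zeta_0(V)$, where $\zeta_0$ is Lipschitz and non-increasing, equal to $1$ below $c-\eta/4$ and to $0$ above $c+\eta/4$. Set
\[
N(t)=\int\zeta\rho(t),\qquad v(s)=\int\zeta\rho^{[s]},\qquad N_*=v(c-\eta).
\]
Since $V(x_0)<\alpha$, the function $v$ is strictly increasing on $[\alpha,+\infty)$. By Claim~\ref{c:one},
\begin{equation}\label{two}
\int\zeta\bar\rho_1\le v(\alpha)<N_*<\int\zeta\bar\rho_2 ,
\end{equation}
and every equilibrium with $\int\zeta\bar\rho\le N_*$ vanishes on $\Sigma_1$.

Lemma~\ref{l:limit} now shows that $\iint_{Q_1(t_n)}(\rho+\rho^\gamma)\to0$ whenever $t_n\to+\infty$ and $N(t_n)\le N_*$. So, for some $t_0>1$, Theorem~\ref{t:dry} applies at every time in $F=\{t\ge t_0:N(t)\le N_*\}$. By \eqref{mass}, $N$ is locally absolutely continuous with $N'=\int\rho u\cdot\nabla\zeta$, and $\nabla\zeta$ vanishes a.e.\ outside $\Sigma_{1/4}$. Consequently
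\[
\int_{t-1/4}^{t+1/4}|N'|\le C\iint_{Q_{1/4}(t)}\big(\rho+\rho|u|^2\big)\le C\int_{t-1}^{t+1}\!\!\int_\Omega\rho|u|^k\qquad\text{for all }t\in F .
\]
Sum over a maximal $\frac18$-separated subset of $F$. By \eqref{energy} we get $\int_F|N'|<+\infty$. Thus $\min(N,N_*)$ has an integrable derivative on $(t_0,+\infty)$ and converges at infinity. This contradicts \eqref{two}.

\smallskip
\noindent$\bullet$ \emph{Proof of (ii).}
By (i), $\int_t^{t+1}H\to E[\rho_\infty]$. So the non-increasing representative of $H$ tends to $E[\rho_\infty]$. Since $\rho$ is weakly continuous and $E$ is weakly lower semicontinuous, $E[\rho(t)]\le H(t-1)$ for every $t>1$. Moreover $\int\rho(t)V\to\int\rho_\infty V$. It follows that $\limsup\|\rho(t)\|_{L^\gamma}\le\|\rho_\infty\|_{L^\gamma}$, and the weak convergence is strong by uniform convexity.\hfill$\Box$

\section{Applications to smooth, tame and rough potentials}\label{s:appl}

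\subsection{Smooth and semialgebraic potentials}

\begin{proposition}\label{p:sard}
The Sard property, and hence Theorem~\ref{t:conv}, holds in each of the following cases:
\begin{itemize}
\item[(i)] $V$ is of class $C^d$ on $\Om$, and $\partial\Omega$ is empty or of class $C^{\max(2,d)}$;
\item[(ii)] $\Omega\subset\R^d$ is semialgebraic, and $V$ is the restriction of a locally Lipschitz semialgebraic function on $\R^d$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that for each $x\in\{V=c\}$ there is a vector $v$, tangent to $\partial\Omega$ if $x\in\partial\Omega$, with $v\cdot\nabla V\ge2$ a.e.\ near $x$. Near a boundary point replace $v$ by the tangent field $v-(v\cdot\nu)\nu$, where $\nu$ extends the unit normal. Since $\{V=c\}$ is compact, a partition of unity gives \eqref{reg} for small $\eta$.

In case (i) such vectors exist unless $c$ is a critical value of $V$ or of $V|_{\partial\Omega}$. These values form a null set by Sard's theorem.

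In case (ii) we use the projection formula of \cite{BDLS}. There is a finite partition of $\R^d$ into $C^d$ manifolds $S$, compatible with $\partial\Omega$, such that $V|_S$ is $C^d$ and every Clarke subgradient of $V$ at $x\in S$ has orthogonal projection $\nabla_SV(x)$ on $T_xS$. By Sard's theorem, for almost every $c$ the vector $\nabla_SV(x)$ is nonzero at all $x\in\{V=c\}$. The Clarke subdifferential is upper semicontinuous, so $v=3\nabla_SV(x)/|\nabla_SV(x)|^2$ has the required property.
\end{proof}

In particular, shallow water with linear or quadratic drag settles into one configuration of lakes over every $C^2$ topography with compact sublevel sets. The same holds over a continuous topography made of finitely many affine pieces, in a semialgebraic basin with $C^2$ boundary.

\subsection{A Lipschitz potential without convergence}
If a slope carries small counter-slopes at all scales, a thin film can rest on them and conduct fluid at almost no cost.

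\begin{theorem}[Failure of convergence]\label{t:rough}
Let $\Omega=(0,1)\times\R/\mathbb Z$, $\gamma=k=2$, $\kappa=1$ and $J=0$. There exist a Lipschitz potential and a finite energy solution, with $\rho$ and $\rho|u|^2$ bounded, such that $\rho(t)$ has no weak limit. Moreover $H$ has a continuous representative, and \eqref{energy} holds with $H_0=H(0)$.
\end{theorem}

\begin{remark}
The energy of this solution is not monotone. The example shows that Property~\ref{sard} cannot be removed from Theorem~\ref{t:conv}(i). We do not know whether it can be removed under the extra assumptions of (ii).
\end{remark}

\begin{proof}
The potential and the density will depend on space only through the first variable $x\in[0,1]$. The sign of $V$ is irrelevant, since a constant can be added to it.

\smallskip
\noindent$\bullet$ \emph{Reduction.}
Suppose that $\rho>0$ and $m$ are bounded locally Lipschitz functions on $[0,+\infty)\times[0,1]$, stationary near $t=0$. Suppose that $\partial_tm$ is continuous, $\partial_t\rho+\partial_xm=0$, and $m=0$ at $x=0,1$. Set
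\[
G=\rho^2+\frac{m^2}\rho+\int_0^x\big(\rho V'+m+\partial_tm\big),\qquad
e(t)=\osc_xG+\max_x\frac{m^2}{\rho},
\]
and assume that
\begin{equation}\label{cost}
e\in L^1\cap L^\infty(0,+\infty).
\end{equation}
For $L>0$ let
\[
\bar m=(m,0),\qquad S=\frac{\bar m\otimes\bar m}\rho+\diag\big(\max_xG-G+{\rm e}^{-t},\ L{\rm e}^{-4t}\big).
\]
Then $S>\bar m\otimes\bar m/\rho$, $S_{12}=0$, and
\[
\partial_t\bar m+\bar m+\dv S+\nabla\rho^2=-\rho\nabla V .
\]
On each box $(n,n+1)\times(0,1)^2$ apply Lemma~\ref{l:ci} to the triple $({\rm e}^t\rho,{\rm e}^t\bar m,{\rm e}^tS)$. Let $w,Z$ be the sums of the resulting fields, and put $\rho u=\bar m+{\rm e}^{-t}w$. Then $\rho u\otimes u=S+{\rm e}^{-t}Z$. Hence \eqref{mass} and \eqref{mom} hold, and $\rho|u|^2=\tr S$. By \eqref{cost}, with $C$ independent of $L$,
\[
H(t)-H(0)+\int_0^t\!\!\int_\Omega\rho|u|^2\le C\min(t,1)-\frac L4\big(1-{\rm e}^{-4t}\big),
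\]
which is nonpositive for large $L$. It remains to find $V$ and a non-convergent $\rho$ satisfying \eqref{cost}.

\smallskip
\noindent$\bullet$ \emph{The potential.}
For $n\ge1$ let $\eps_n=2^{-104n^2}$ and $a_n=2^{-n-10}$. Start from the slope of $V_0(x)=\min(x,1-x)$. At step $n$, divide $[0,1]$ into cells $I$ of length $\eps_n$. Let $I^+,I^-$ be the first two subintervals of $I$ of length $a_n\eps_n$, and reset the slope to $\pm1$ on $I^\pm$. The slopes converge almost everywhere. Let $V$ be the primitive of the limit with $V(0)=0$.

All steps together change the slope on a set of measure at most $2^{-9}$, so $|V-V_0|\le2^{-8}$. Since $\eps_{n+1}$ divides $a_n\eps_n$, the steps after the $n$-th affect a fraction at most $2^{-9}$ of each $I^\pm$. Suitable tent functions $\phi_I^\pm$ supported on $I^\pm$ therefore satisfy
\begin{equation}\label{tents}
\int\phi_I^\pm V'=\pm1,\qquad1\le\int\phi_I^\pm\le2,\qquad0\le\phi_I^\pm\le\frac4{a_n\eps_n}\le\eps_n^{-9/8}.
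\end{equation}

Let $V^*(x)=\min(\max_{[0,x]}V,\max_{[x,1]}V)$. This function is $1$-Lipschitz, first non-decreasing and then non-increasing, and locally constant on $\{V^*>V\}$. Moreover $|V^*-V_0|\le2^{-8}$. Given $c_1,c_2\in[0.1,0.4]$, let $c=c_1$ on $[0,\frac12]$ and $c=c_2$ on $(\frac12,1]$. Then
\[
\rho_{c_1,c_2}=\tfrac12\big(\max(c,V^*)-V\big)
\]
is an equilibrium. Write $\rho_*=\rho_{1/4,1/4}$ and $M=\int\rho_*$.

\smallskip
\noindent$\bullet$ \emph{One cycle: the film.}
Fix a large $n$, and set $\eps=\eps_n$, $\lambda=\eps^{3/2}$, $\delta=\eps^{1/4}$. The cycle is described in the slow time $s=\lambda t\in[0,1]$. Constants below do not depend on $n$. We write $f=O_*(Y)$ if $|\partial_s^lf|\le C_lY\eps^{-l}$ for all $l\ge0$.

Fix a smooth convex $\Theta$ with $\Theta(z)=1$ for $z\le-1$ and $\Theta(z)=z+1$ for $z\ge1$. Put
\[
z=\frac{V^*-c}\eps,\qquad\rho_0=\tfrac12\big(c+\eps\Theta(z)-V\big).
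\]
Then $\rho_0$ is $1$-Lipschitz in $x$, $\rho_0\ge\eps/2$, and $|\rho_0-\rho_{c_1,c_2}|\le\eps$. The derivatives of $\int\rho_0$ with respect to $c_1$ and $c_2$ lie in $[0.04,0.25]$.

Fix, independently of $n$, a smooth non-constant function $c_1(s)$ with $|c_1-\frac14|\le0.01$, equal to $\frac14$ near $s=0$ and $s=1$. Define $c_2(s)$ by
\[
\int\rho_0=M-B\eps ,
\]
where the constant $B$ is chosen below. By implicit differentiation, $c_2'=O_*(1)$ and $\partial_s\rho_0=O_*(1)$, with constants independent of $B$ once $n$ is large. Define
\[
j=-\int_0^x\partial_s\rho_0=O_*(1),\qquad
\rho_1=-\frac\lambda2\int_0^x\frac j{\rho_0+\delta}=O_*(\eps^{5/4}),\qquad
\tilde\rho=\rho_0+\rho_1 .
\]
A direct computation gives
\begin{equation}\label{resid}
\partial_x\tilde\rho^2+\tilde\rho V'+\lambda j=f_+-f_-+f_0,\qquad
f_\pm=\tilde\rho\,\Theta'(z)\,(\partial_xV^*)_\pm,\qquad
f_0=\lambda j\,\frac{\delta-\rho_1}{\rho_0+\delta}.
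\end{equation}
At almost every point where $f_\pm\ne0$ we have $V=V^*$ and $z>-1$, so that $\rho_0\le2\eps$. Hence $0\le f_\pm\le C\eps$. We also have $f_0=O_*(\lambda)$ and $|f_0|\le C\lambda\delta/(\rho_0+\delta)$.

\smallskip
\noindent$\bullet$ \emph{One cycle: the counterweights.}
Summing over the cells of step $n$, set
\[
\rho_2=\sum_I\Big[\phi_I^-\int_If_++\phi_I^+\int_I(f_--f_0)\Big].
\]
Then $\int_I|\rho_2|\le C\eps^2$ for each cell. On $\{V=V^*\}$ we have $\rho_0\Theta'(z)=\frac\eps2(\Theta(z)-z)\Theta'(z)$, which is constant for $z\ge1$ and for $z\le-1$. Furthermore $\int_{\{|z|\le1\}}|\partial_xV^*|\le C\eps$. With the bounds on $\rho_1$ and $f_0$, this gives
\begin{equation}\label{ds}
\|\partial_s^l\rho_2\|_{L^1}\le C\eps^{5/4-l},\qquad l=1,2 .
\end{equation}
Fix $B$ so that $|\int(\rho_1+\rho_2)|\le B\eps$.

The set $\{V=V^*\ge0.45\}$ has measure at least $0.09$, because it carries the variation of $V^*$ above the level $0.45$. Let $\psi$ be the sum of $\phi_I^++\phi_I^-$ over the cells meeting this set, normalised by $\int\psi=1$. Then $\psi\le C\eps^{-1/8}$, and $\int_I\psi\le C\eps$ and $\int_I\psi V'=0$ for each cell. Define
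\[
\rho_3=\Big(B\eps-\int(\rho_1+\rho_2)\Big)\psi,\qquad
\rho=\tilde\rho+\rho_2+\rho_3,\qquad
m=-\lambda\int_0^x\partial_s\rho .
\]
Thus $\int\rho=M$, $m$ vanishes at $x=0,1$, and $\rho_3$ also satisfies \eqref{ds}.

We now estimate $e(t)$. The function $\rho_3$ and the contribution of $f_\pm$ to $\rho_2$ lie between $0$ and $C\eps^{7/8}$. They are supported in cells where $\rho_0\le C\eps$. The contribution of $f_0$ to $\rho_2$ is at most $C\lambda\eps^{-1/8}\delta/(\rho_0+\delta)$ in absolute value. It follows that
\[
\rho\ge\frac\eps4,\qquad|\rho-\rho_{c_1,c_2}|\le C\eps^{7/8},\qquad
|\rho^2-\tilde\rho^2|\le C\big(\eps^{7/4}+\lambda\eps^{-1/8}\delta\big)\le C\lambda\eps^{1/8}.
\]
By \eqref{ds} and the bounds on $\rho_0,\rho_1$,
\[
|m-\lambda j|\le C\lambda\eps^{1/4},\qquad|\partial_tm|+\frac{m^2}\rho\le C\frac{\lambda^2}\eps=C\lambda\eps^{1/2}.
\]
Inserting these bounds and \eqref{resid} into the definition of $G$, we find
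\[
G=\tilde\rho(s,0)^2+\int_0^x\big(f_+-f_-+f_0+(\rho_2+\rho_3)V'\big)+O(\lambda\eps^{1/8}).
\]
By \eqref{tents} the integrand has mean zero on every cell, so the integral is $O(\eps^2)$. Hence $e\le C\lambda\eps^{1/8}$. The cycle lasts a time $1/\lambda$, and contributes at most $C\eps_n^{1/8}$ to $\int e$.

\smallskip
\noindent$\bullet$ \emph{Concatenation.}
Near both ends of the $n$-th cycle, $m=0$ and $\rho$ equals one profile $\varrho_n$ of mass $M$. It satisfies $\varrho_n\ge\eps_n/4$ and $|\varrho_n-\rho_*|\le C\eps_n^{7/8}$. Join consecutive cycles over a unit time interval by
\[
\rho=\vartheta^2\varrho_n+(1-\vartheta^2)\varrho_{n+1},\qquad m=-\int_0^x\partial_t\rho .
\]
Here $\vartheta(t)$ decreases smoothly from $1$ to $0$ and is constant near the ends. On this interval $|m|\le C\vartheta\eps_n^{7/8}$, $|\partial_tm|\le C\eps_n^{7/8}$ and $\rho\ge\vartheta^2\eps_n/4$. Since $\rho_*$ is an equilibrium, we get $e\le C\eps_n^{3/4}$.

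Run the cycles for all large $n$ in succession. Then \eqref{cost} holds. The density accumulates at $\rho_*$, and also at equilibria $\rho_{c_1,c_2}$ with $c_1\ne\frac14$.
\end{proof}

\section{Appendix: Notation and classical tools}\label{s:app}

\subsection{Equilibria and lakes}\label{s:lakes}
The following description is classical, see \cite{FP,NS}. Let $\bar\rho$ be an equilibrium and $h=\frac\gamma{\gamma-1}\bar\rho^{\gamma-1}$. Apply the chain rule to $(\bar\rho^\gamma+\eps)^{1-1/\gamma}$ and let $\eps\to0$. This gives $\nabla h=-\mathbf 1_{\{\bar\rho>0\}}\nabla V$, so $h$ is locally Lipschitz on $\Om$.

We call $h(x)+V(x)$ the \emph{level} of $\bar\rho$ at $x$, and the components of $\{h>0\}$ its \emph{lakes}. On a lake the level is a constant $\ell$. The lake is then open and closed in $\{V<\ell\}$, so it is a component of that set. On it, $\bar\rho$ coincides with
\[
\rho^{[\ell]}=\Big(\frac{\gamma-1}\gamma(\ell-V)_+\Big)^{\frac1{\gamma-1}} .
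\]

\subsection{Compensated integrability}
Let $\omega$ be the volume of the unit ball of $\R^{d+1}$, and $c_d=(d+1)\omega^{1/(d+1)}$. The next result and its proof are due to Serre \cite{Serre}. We recall the proof because we need the intermediate inequality.

\begin{lemma}[Serre's inequality]\label{l:serre}
Let $B\in L^1(\R^{d+1})$ be a compactly supported field of symmetric positive semidefinite matrices of size $d+1$, such that $\Dv B$ is a finite measure. Then
\[
c_d\Big(\int(\det B)^{1/d}\Big)^{\frac d{d+1}}\le\|\Dv B\| .
\]
If $\Dv B\in L^1$, the right-hand side can be replaced by $-\int\nabla\varphi\cdot\Dv B$ for some convex $1$-Lipschitz function $\varphi$.
\end{lemma}

\begin{proof}
Let $0\le f\le(\det B)^{1/d}$ be integrable with $F=\int f>0$. By \cite{Brenier}, there is a convex $1$-Lipschitz $\varphi$ whose gradient transports $f/F$ to the uniform probability measure on the unit ball. By \cite{McCann}, its pointwise Hessian satisfies $\det D^2\varphi=\omega f/F$ a.e.\ on $\{f>0\}$. The arithmetic-geometric mean inequality gives $B:D^2\varphi\ge c_dF^{-1/(d+1)}f$. For mollifications $\varphi_\eps$ of $\varphi$, Fatou's lemma yields
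\[
c_dF^{\frac d{d+1}}\le\liminf_{\eps\to0}\int B:D^2\varphi_\eps=\liminf_{\eps\to0}\Big(-\int\nabla\varphi_\eps\cdot\Dv B\Big).
\]
Letting $f$ increase to $(\det B)^{1/d}$ proves the first assertion. We may then take $f=(\det B)^{1/d}$, and the second assertion follows by dominated convergence.
\end{proof}

\subsection{Two iteration lemmas}
These are Lemmas~6.1 and~7.1 of \cite{Giusti}.

\begin{lemma}\label{l:iter}
{\rm(a)} Let $b\ge0$ be bounded on $[r_0,R_0]$. Assume that $b(r)\le\frac12b(R)+K(R-r)^{-\beta}$ whenever $r_0\le r<R\le R_0$, where $\beta>0$. Then $b(r_0)\le C_\beta K(R_0-r_0)^{-\beta}$.

{\rm(b)} Given $K\geq1$ and $\sigma>0$, there is $\eps>0$ such that every nonnegative sequence with $b_0\le\eps$ and $b_{i+1}\le K^{i+1}b_i^{1+\sigma}$ tends to $0$.
\end{lemma}

\subsection{Convex integration}
Let $O\subset\R\times\R^2$ be a bounded box. Let $r>0$, $v\in\R^2$ and a symmetric $2\times2$ matrix $S$ be continuous on $\overline O$. The \emph{defect} of the triple $(r,v,S)$ is $P=S-v\otimes v/r$. A \emph{wave} is a pair $(w,Z)$ of bounded fields vanishing outside $O$, with $Z$ symmetric and traceless, such that
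\[
\dv w=0,\qquad\partial_tw+\dv Z=0\qquad\text{in }\R\times\R^2 .
\]
We use the oscillatory lemma of De Lellis and Sz\'ekelyhidi \cite{DLS}, in the variable coefficient form of \cite{DFM,Fei}. It states that if $P>0$, there are waves $(w_i,Z_i)$ in $C_c^\infty(O)$ such that $(r,v+w_i,S+Z_i)$ has positive definite defect, $w_i\rightharpoonup0$ in $L^2$, and
\[
\liminf_{i\to\infty}\int_O\frac{|w_i|^2}r\ge c\int_O(\tr P)^2 ,
\]
where $c>0$ depends only on $r$ and $\max\tr S$. The following consequence is standard.

\begin{lemma}\label{l:ci}
If $P>0$ on $\overline O$, there is a wave $(w,Z)$ with $(v+w)\otimes(v+w)/r=S+Z$ a.e.\ in $O$.
\end{lemma}

\begin{proof}
Norms and scalar products are those of $L^2(O)$ with weight $1/r$. Add waves $(w_i,Z_i)$ one after another, and let $P_i>0$ be the defect after $i$ steps. We can arrange that $\|w_i\|^2\ge\frac c2\int(\tr P_{i-1})^2$ and $|\langle w_i,w_l\rangle|\le4^{-i}$ for $l<i$. The trace of the stress never changes, so the partial sums are uniformly bounded. By the near orthogonality, $\sum\|w_i\|^2<\infty$ and $\sum w_i$ converges in $L^2$. Hence $P_i\to0$ in $L^2$, and $\sum Z_i$ converges as well. The two sums form the required wave.
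\end{proof}

\end{document}
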